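# A direct proof that exponential algebraic closure is a pregeometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirby proved that in every total or partial exponential field, exponential algebraic closure is a pregeometry and agrees with the closure defined by derivations. His proof uses Ax's theorem and a theory of extending derivations along strong extensions. We give a short, self-contained proof that uses neither. We write $da$ as a shortest linear combination of forms $de^x/e^x-dx$ and show that $a$, together with the arguments $x$ that occur, already solves a Khovanskii system. Ax's theorem and Kirby's other main results follow as corollaries.

## 1. Introduction

### The theorem

A *partial exponential field* is a field $F$ of characteristic $0$ with an additive subgroup $A$ and a homomorphism $A\to F^\times$, written $x\mapsto e^x$. It is *total* if $A=F$. Kirby [K] requires $A$ to be a $\mathbb Q$-subspace, but we do not need this.

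Let $C\subseteq F$. An *exponential polynomial over $C$* is an expression built from variables and elements of the exponential subring generated by $C$, using $+,-,\cdot$ and $\exp$. Its partial derivatives are computed formally, and it is evaluated only at points where it is defined. A *Khovanskii system over $C$* is a system

$$f_0=\dots=f_n=0,\qquad \det\left(\frac{\partial f_j}{\partial X_i}\right)_{0\le i,j\le n}\ne0,$$

where the $f_j$ are exponential polynomials over $C$ in $X_0,\dots,X_n$. An *E-derivation* is a derivation $D:F\to F$ with $De^x=e^xDx$ for all $x\in A$. The two closure operators are as follows.

- $\operatorname{ecl}(C)$ is the set of coordinates of solutions in $F$ of Khovanskii systems over $C$.
- $\operatorname{cl}(C)$ is the set of elements killed by every E-derivation that vanishes on $C$.

A *pregeometry* is a closure operator with finite character and the exchange property.

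**Theorem 1** (Kirby [K, Theorem 1.1]). *In every total or partial exponential field, $\operatorname{ecl}=\operatorname{cl}$, and this operator is a pregeometry.*

*More precisely, if $a\in\operatorname{cl}(C)$, then there are $x_1,\dots,x_n\in A$ such that $(a,x_1,\dots,x_n)$ solves a Khovanskii system with*
$$f_0,\dots,f_n\in\mathbb Z[C][X_0,\dots,X_n,e^{X_1},\dots,e^{X_n}].$$

### Previous work

Macintyre [M] defined $\operatorname{ecl}$. Wilkie proved the theorem for the real and complex exponential fields using o-minimality and analysis (see [W]). The general case is due to Kirby [K].

The difficult inclusion is $\operatorname{cl}\subseteq\operatorname{ecl}$. Kirby's proof has four parts.

1. Ax's theorem [A] shows that a closed subfield is *strongly* embedded, in the sense of a Hrushovski predimension.
2. A strong extension is decomposed into a transfinite chain of strong extensions of finite transcendence degree.
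3. E-derivations are extended along the chain. This uses an auxiliary module of differentials and a further statement taken from the proof of Ax's theorem.
4. These results are applied to a minimal partial exponential subfield, obtained by compactness, and a Jacobian argument gives the Khovanskii system.

Aslanyan, Eterović and Kirby [AEK1, AEK2] later showed how to extend derivations using only the statement of an Ax–Schanuel theorem, and proved the analogue of Theorem 1 for the $j$-function. That route still needs Ax–Schanuel, strong extensions and an extension theorem. Recent papers such as [BG, DE] rely on [K], and I know of no proof of the general theorem by a different route.

### What is new

The contribution is the proof. We minimise the length of a single linear relation
$$da=\sum c_i\left(\frac{de^{x_i}}{e^{x_i}}-dx_i\right).$$
Minimality makes the forms independent over $F$ and the coefficients independent over $\mathbb Q$. A commutator calculation uses the first independence, and a residue calculation uses the second. Together they show that $(a,x_1,\dots,x_n)$ solves a Khovanskii system.

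There are no predimensions, strong extensions or chains, and no theorem on extending E-derivations. No transcendence theorem is quoted.

The two calculations are of the kind introduced by Ax [A]; see also Rosenlicht [R] and Pillay [P]. Both are carried out in full below. The earlier route uses them to prove Ax's theorem and then builds parts 1–4 on top of it. Here they are applied once, to the relation above, and give Theorem 1 directly. Ax's theorem then becomes a consequence of Theorem 1 (Section 4).

The routine parts, Section 2 and Step 4, are essentially as in [K]. The norm and trace device in Step 3 is classical in proofs of Liouville's theorem on elementary integrals.

### Prerequisites

We use linear algebra, basic field theory and two textbook facts (see [L, Ch. VIII §5 and Ch. XIX §3]).

**(D1)** Let $\Omega_C$ be the $F$-vector space generated by symbols $dz$, for $z\in F$, subject to
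$$d(z+w)=dz+dw,\qquad d(zw)=z\,dw+w\,dz,\qquad dc=0\quad(c\in C).$$
Its dual is the space $\operatorname{Der}_C$ of all derivations $F\to F$ vanishing on $C$, under the pairing $\langle dz,D\rangle=Dz$.

**(D2)** If $R$ is a subring of a field $L$ of characteristic $0$, every derivation $R\to L$ extends to a derivation $L\to L$. The extension is unique if $L$ is algebraic over the fraction field of $R$.

## 2. The routine part

For $x\in A$, put
$$\omega(x)=\frac{de^x}{e^x}-dx\in\Omega_C .$$
The map $\omega$ is additive. Let $W_C$ be the $F$-span of $\omega(A)$. The E-derivations vanishing on $C$ are exactly the linear forms on $\Omega_C$ that annihilate $W_C$. Hence

$$a\in\operatorname{cl}(C)\iff da\in W_C. \tag{1}$$

**The operator $\operatorname{cl}$ is a pregeometry.** By (1), $a\in\operatorname{cl}(C)$ if and only if $da$ lies in the span of $\{dc:c\in C\}$ in the fixed vector space $\Omega_\emptyset/W_\emptyset$. So $\operatorname{cl}$ inherits the closure axioms, finite character and exchange from linear span.

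**The inclusion $\operatorname{ecl}(C)\subseteq\operatorname{cl}(C)$.** Let $\bar a$ solve a Khovanskii system over $C$, and let $D$ be an E-derivation vanishing on $C$. Then $D$ kills the coefficients of the $f_j$, so the chain rule gives
$$\sum_i\frac{\partial f_j}{\partial X_i}(\bar a)\,Da_i=0\quad\text{for every } j.$$
The Jacobian matrix is invertible, so every $Da_i$ is $0$.

## 3. Proof that $\operatorname{cl}(C)\subseteq\operatorname{ecl}(C)$

### Step 1. Take a shortest relation

Let $a\in\operatorname{cl}(C)$. By (1), we can write

$$da=\sum_{i=1}^n c_i\,\omega(x_i)\quad\text{in }\Omega_C,\qquad c_i\in F,\ x_i\in A. \tag{2}$$

Choose such an expression with $n\ge0$ least. Put $y_i=e^{x_i}$ and $\omega_i=\omega(x_i)$.

*The $\omega_i$ are linearly independent over $F$*, since otherwise one of them could be eliminated from (2).

*The $c_i$ are linearly independent over $\mathbb Q$.* Otherwise the additive group they generate has a $\mathbb Z$-basis $b_1,\dots,b_m$ with $m<n$. Writing $c_i=\sum_jq_{ij}b_j$ with $q_{ij}\in\mathbb Z$, we get the shorter expression
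$$da=\sum_{j=1}^m b_j\,\omega\Big(\sum_iq_{ij}x_i\Big).$$

**Claim.** *If $D\in\operatorname{Der}_C$ satisfies $Dy_i=y_iDx_i$ for $i=1,\dots,n$, then $Da=Dx_1=\dots=Dx_n=0$.*

Note that $D$ need only respect these $n$ exponentials. Fix such a $D$. Then $\langle\omega_i,D\rangle=0$ for all $i$, so $Da=0$ by (2). Steps 2 and 3 prove the rest of the Claim.

### Step 2. $D$ kills the $c_i$

Let $G\in\operatorname{Der}_C$ be arbitrary, and put $B=DG-GD\in\operatorname{Der}_C$. The quotient rule gives $D(Gy/y)-G(Dy/y)=By/y$ for $y\in F^\times$. Therefore
$$D\langle\omega_i,G\rangle-G\langle\omega_i,D\rangle=\langle\omega_i,B\rangle .$$
Since $\langle\omega_i,D\rangle=0$ and $Da=0$, we have $D\langle\omega_i,G\rangle=\langle\omega_i,B\rangle$ and $DGa=Ba$. Applying $D$ to the equation $Ga=\sum c_i\langle\omega_i,G\rangle$ now gives
$$Ba=\sum_i(Dc_i)\langle\omega_i,G\rangle+\sum_ic_i\langle\omega_i,B\rangle .$$
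By (2), the last sum is $Ba$. So every $G$ annihilates $\sum(Dc_i)\,\omega_i$, and this form is zero. The $\omega_i$ are independent over $F$, so $Dc_i=0$ for all $i$.

### Step 3. $D$ kills the $x_i$

The subfield $k=\ker D$ contains $C$, $a$ and all the $c_i$. Suppose, say, that $Dx_1\neq0$, and put $t=y_1$. Then $Dt\ne0$. So $t$ is transcendental over $k$, since applying $D$ to its minimal equation would give $Dt=0$. By extending $\{t\}$ to a transcendence basis of $F/k$, we obtain a field $K$ with $k\subseteq K\subseteq F$ such that $t$ is transcendental over $K$ and $F$ is algebraic over $K(t)$.

By (D2), extend $d/dt$ from $K(t)$ to $F$, and then to an algebraic closure $\bar F$. Write the result as $z\mapsto z'$. By uniqueness, it commutes with every automorphism of $\bar F$ over $K(t)$. It vanishes on $k$, so pairing it with (2) gives
$$\sum_ic_i\frac{y_i'}{y_i}=u',\qquad\text{where } u=\sum_ic_ix_i .$$

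Let $L\subseteq \bar F$ be a finite Galois extension of $K(t)$ containing $u$ and the $y_i$. Summing the conjugates of this equation over $\operatorname{Gal}(L/K(t))$ gives
$$\sum_ic_i\frac{N_i'}{N_i}=T',$$
where $N_i\in K(t)^\times$ is the norm of $y_i$ and $T\in K(t)$ is the trace of $u$.

Expand both sides as Laurent series in $t$. The coefficient of $t^{-1}$ in $N_i'/N_i$ is the integer $\operatorname{ord}_tN_i$, and in $T'$ it is $0$. Hence
$$\sum_ic_i\operatorname{ord}_tN_i=0 .$$
But $N_1=t^{[L:K(t)]}$ has nonzero order. This contradicts the independence of the $c_i$ over $\mathbb Q$, and proves the Claim.

### Step 4. Read off the Khovanskii system

Put $x_0=a$ and $\bar x=(x_0,\dots,x_n)$, and let
$$R=\mathbb Z[C][X_0,\dots,X_n,e^{X_1},\dots,e^{X_n}].$$
Every $f\in R$ is defined at $\bar x$, because $x_1,\dots,x_n\in A$. Let $I=\{f\in R:f(\bar x)=0\}$.

Suppose $v=(v_0,\dots,v_n)\in F^{n+1}$ satisfies $\nabla f(\bar x)\cdot v=0$ for all $f\in I$. Then
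$$f(\bar x)\longmapsto\nabla f(\bar x)\cdot v\qquad(f\in R)$$
is a well-defined derivation from a subring of $F$ into $F$. By (D2) it extends to a derivation $D$ of $F$. By construction, $D$ vanishes on $C$, we have $Dx_i=v_i$ for $i\ge0$, and $Dy_i=y_iv_i$ for $i\ge1$. The Claim gives $v=0$.

Thus the gradients $\nabla f(\bar x)$, for $f\in I$, span $F^{n+1}$. Choose $f_0,\dots,f_n\in I$ whose gradients form a basis. They give a Khovanskii system over $C$ with solution $\bar x$. So $a\in\operatorname{ecl}(C)$, and Theorem 1 is proved. ∎

## 4. Consequences

This section is not needed for Theorem 1. It recovers Ax's theorem and the other three theorems in the introduction of [K].

Write $\operatorname{td}(\bar z/C)$ for the transcendence degree of $\mathbb Q(C,\bar z)$ over $\mathbb Q(C)$. Write $\operatorname{ldim}(\bar z/C)$ for the dimension of the $\mathbb Q$-span of $\bar z$ modulo that of $C$. We use one more standard fact about fields of characteristic $0$.

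**(D3)** The span of $dz_1,\dots,dz_m$ in $\Omega_C$ has dimension $\operatorname{td}(\bar z/C)$.

**Corollary 2** (Ax [A, Theorem 3]). *Let $\Delta$ be a set of derivations of a field $L$ of characteristic $0$, with common kernel $k$. Let $x_1,\dots,x_n\in L$ be $\mathbb Q$-linearly independent modulo $k$, and let $y_i\in L^\times$ satisfy $Dy_i=y_iDx_i$ for all $D\in\Delta$. Then*
$$\operatorname{td}(\bar x,\bar y/k)\ge n+\operatorname{rk}(Dx_i)_{D,i}.$$

*Proof.* Consider the forms $\eta_i=dy_i/y_i-dx_i$ on $L$ over $k$. On the span of the $dx_i$ and $dy_i$, the linear map $\eta\mapsto(\langle\eta,D\rangle)_{D\in\Delta}$ has rank $\operatorname{rk}(Dx_i)$ and kills every $\eta_i$. By (D3), it suffices to show that the $\eta_i$ are linearly independent over $L$.

Suppose $\sum c_i\eta_i=0$ with, say, $c_1\ne0$. Let $s$ be an indeterminate. Make $F=L(s)$ a partial exponential field by setting
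$$A=\bigoplus_i\mathbb Zx_i,\qquad e^{x_1}=sy_1,\qquad e^{x_i}=y_i\quad(i>1).$$
Then $\sum c_i\,\omega(x_i)=c_1\,ds/s$, so $s\in\operatorname{cl}(k)$ by (1).

Theorem 1 gives a Khovanskii system of the special form stated there, with a solution $(s,z_1,\dots,z_m)$. Every $z_j$ lies in $A\cap\operatorname{cl}(k)$. Each $D\in\Delta$, extended by $Ds=0$, is an E-derivation of $F$. Hence $z_j\in A\cap k=\{0\}$.

The polynomials $f_j(X_0,0,\dots,0)\in k[X_0]$ therefore vanish at the transcendental element $s$, so they are zero. Thus every $\partial f_j/\partial X_0$ vanishes at the solution, and so does the Jacobian determinant. This is a contradiction. ∎

Return to an arbitrary partial exponential field $F$, and let $\dim$ be the dimension function of $\operatorname{ecl}$. For a tuple $\bar x$ from $A$, put
$$\delta(\bar x/C)=\operatorname{td}(\bar x,e^{\bar x}/C)-\operatorname{ldim}(\bar x/C).$$

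**Corollary 3** ([K, Theorems 1.2 and 1.3]). *If $C$ is $\operatorname{ecl}$-closed and $\bar x$ is a tuple from $A$, then $\delta(\bar x/C)\ge\dim(\bar x/C)$. Moreover,*
$$\dim(\bar x/C)=\min\{\delta(\bar x\bar z/C):\bar z\text{ a finite tuple from }A\}.$$

*Proof.* Let $\Delta$ be the set of E-derivations vanishing on $C$. Its common kernel is $C$, so $C$ is a subfield closed under $\exp$ where defined. Since $\Delta$ is the dual of $\Omega_C/W_C$, Section 2 shows that $\operatorname{rk}(Dx_i)=\dim(\bar x/C)$.

Take a maximal subtuple of $\bar x$ that is $\mathbb Q$-linearly independent modulo $C$. It gives the same rank, so Corollary 2 yields the inequality. It follows that $\delta(\bar x\bar z/C)\ge\dim(\bar x\bar z/C)\ge\dim(\bar x/C)$ for every $\bar z$.

To attain equality, let $\bar b\subseteq\bar x$ be an $\operatorname{ecl}$-basis of $\bar x$ over $C$, of size $r$. For each entry $a$ of $\bar x$, choose a shortest relation (2) over $C\cup\bar b$. Let $\bar z$ list all the arguments of $\omega$ in these relations, and put $\bar w=\bar x\bar z$.

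By the Claim, any $D\in\operatorname{Der}_C$ that annihilates all $db_i$ and all $\omega(w_j)$ kills every $w_j$, and hence every $e^{w_j}$. So in $\Omega_C$, all $dw_j$ and $de^{w_j}$ lie in the span of the $db_i$ and the $\omega(w_j)$. Since $\omega$ is additive and vanishes on $A\cap C$, this span has dimension at most $r+\operatorname{ldim}(\bar w/C)$. By (D3), $\delta(\bar w/C)\le r$. ∎

Write $\delta(\bar a)=\delta(\bar a/\emptyset)$. A tuple $\bar a$ of complex numbers is an *essential counterexample* to Schanuel's conjecture if $\delta(\bar a)<0$ and $\delta(\bar a)\le\delta(\bar b)$ for every tuple $\bar b$ from its $\mathbb Q$-span. The last deduction is Kirby's, included for completeness.

**Corollary 4** ([K, Theorem 1.4]). *There are at most countably many essential counterexamples to Schanuel's conjecture.*

*Proof.* There are countably many Khovanskii systems over $\emptyset$, and their complex solutions are isolated. So $C=\operatorname{ecl}(\emptyset)\subseteq\mathbb C$ is countable. Let $\bar a$ be an essential counterexample, and let $\bar b$ be a basis of the intersection of its $\mathbb Q$-span with $C$. Then
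$$0\ge\delta(\bar a)-\delta(\bar b)=\operatorname{td}(\bar a,e^{\bar a}/\bar b,e^{\bar b})-\operatorname{ldim}(\bar a/C)\ge\delta(\bar a/C)\ge\dim(\bar a/C).$$
Hence $\bar a$ is a tuple from $C$. ∎

## References

[A] J. Ax, *On Schanuel's conjectures*, Ann. of Math. (2) 93 (1971), 252–268.

[AEK1] V. Aslanyan, S. Eterović and J. Kirby, *Differential existential closedness for the $j$-function*, Proc. Amer. Math. Soc. 149 (2021), 1417–1429.

[AEK2] V. Aslanyan, S. Eterović and J. Kirby, *A closure operator respecting the modular $j$-function*, Israel J. Math. (2023); arXiv:2010.00102.

[BG] A. Berarducci and F. Gallinaro, *On the elementary theory of the real exponential field*, arXiv:2603.08365 (2026).

[DE] P. D'Aquino and S. Eterović, *Revisiting the conjectures of Shapiro and Schanuel*, arXiv:2611.11404 (2026).

[K] J. Kirby, *Exponential algebraicity in exponential fields*, Bull. London Math. Soc. 42 (2010), 879–890; arXiv:0810.4285.

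[L] S. Lang, *Algebra*, revised 3rd ed., Graduate Texts in Mathematics 211, Springer, 2002.

[M] A. Macintyre, *Exponential algebra*, in Logic and Algebra (Pontignano, 1994), Dekker, 1996, 191–210.

[P] A. Pillay, *Notes on Lie derivatives, algebraic $D$-varieties, and Ax's theorem*, arXiv:2605.12670 (2026).

[R] M. Rosenlicht, *On Liouville's theory of elementary functions*, Pacific J. Math. 65 (1976), 485–492.

[W] A. J. Wilkie, *Some local definability theory for holomorphic functions*, in Model Theory with Applications to Algebra and Analysis, Vol. 1, Cambridge University Press, 2008, 197–213.
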